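# Trace identities for the topological vertex with arbitrary legs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryan, Kool and Young evaluated four traces of the topological vertex, in which every external leg has at most one box. We evaluate these traces for arbitrary legs, including a third leg at the node, in terms of theta functions and explicit lattice sums. We construct modular completions of the one-leg nodal traces and prove a holomorphic anomaly equation. We also show that, when the leg at the node is empty, the two nodal traces of Bryan–Kool–Young are the only ones that normalize to quasi-Jacobi forms.

## 1. Introduction

### 1.1. Previous results

Let $\mathsf V_{\lambda\mu\nu}(p)$ be the topological vertex in the box-counting normalization of [BKY]. Write $\lambda'$ for the conjugate partition and $\|\lambda\|^2=\sum\lambda_i^2$. The *smooth* and *nodal traces* are

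$$S_{\mu\nu}=\sum_\lambda q^{|\lambda|}\frac{\mathsf V_{\lambda\mu\nu}}{\mathsf V_{\lambda\emptyset\emptyset}},\qquad N^\kappa_{\mu\nu}=\sum_\lambda q^{|\lambda|}p^{\|\lambda\|^2}\,\mathsf V_{\lambda\lambda'\kappa}\,\frac{\mathsf V_{\lambda\mu\nu}}{\mathsf V_{\lambda\emptyset\emptyset}}.$$

Put $Z_\kappa=N^\kappa_{\emptyset\emptyset}$. The main theorem of [BKY] evaluates $S_{\square\emptyset}$, $S_{\square\square}$, $N^\emptyset_{\emptyset\emptyset}$ and $N^\emptyset_{\square\emptyset}$. The following is also known.

- Smooth traces reduce to the $n$-point function of Bloch and Okounkov [BO], for which Zhou [Zh] gave sum-over-partitions formulas.
- $Z_\kappa$ is an infinite product, by the skew Cauchy identity. Related vertex sums appear in [INRS] and in the work of Bryan and Leigh on the banana threefold [Br, Le]. Koshida [Ko] gave a Macdonald refinement.
- The nodal weights form a periodic Schur measure in the sense of Borodin [Bo]. Moments of such measures are known as multiple contour integrals or constant terms [Ko, Ya]. Yang [Ya] evaluated these in a limit that gives $t$-core partitions.

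To my knowledge, the nodal traces with larger legs had not been evaluated, and their modular nature was not known.

### 1.2. Notation

Put $\varsigma(x)=x^{1/2}-x^{-1/2}$, $(q)_\infty=\prod_{m\ge1}(1-q^m)$, $D_x=x\partial_x$, and

$$\Theta(x)=\varsigma(x)\prod_{m\ge1}\frac{(1-xq^m)(1-q^m/x)}{(1-q^m)^2},$$

$$\vartheta(a)=\prod_{m\ge1}(1-aq^{m-\frac12})(1-q^{m-\frac12}/a)=\frac1{(q)_\infty}\sum_{r\in\mathbb Z}(-a)^rq^{r^2/2}.$$

Let $c(\square)$ be the content of a box (column minus row). The rational function

$$P_\lambda(x)=\frac1{\varsigma(x)}+\varsigma(x)\sum_{\square\in\lambda}x^{c(\square)}$$

is the sum of the series $\sum_i x^{\lambda_i-i+1/2}$. We write $P(x)$ for the function $\lambda\mapsto P_\lambda(x)$, and $P_k=P(p^k)$ for $k\ne0$. For a function $f$ on partitions, set

$$\langle f\rangle=(q)_\infty\sum_\lambda q^{|\lambda|}f(\lambda),\qquad \langle f\rangle_\kappa=\frac1{Z_\kappa}\sum_\lambda q^{|\lambda|}p^{\|\lambda\|^2}\mathsf V_{\lambda\lambda'\kappa}\,f(\lambda').$$

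The vertex is cyclically symmetric. By [ORV], in the form stated in [BKY],

$$\frac{\mathsf V_{\mu\nu\lambda}}{\mathsf V_{\emptyset\emptyset\lambda}}=p^{-\frac12(\|\mu\|^2+\|\nu'\|^2)}\sum_\sigma s_{\mu'/\sigma}(p^{-\lambda-\rho})\,s_{\nu/\sigma}(p^{-\lambda'-\rho}),\tag{1}$$

where $p^{-\lambda-\rho}=(p^{-\lambda_i+i-1/2})_{i\ge1}$. The $k$-th power sums of $p^{-\lambda-\rho}$ and $p^{-\lambda'-\rho}$ are $P_\lambda(p^{-k})$ and $-P_\lambda(p^k)$.

Let $\mathbf P^\pm$ be the specialization whose $k$-th power sum is $P_{\pm k}$. Then (1) gives $\mathsf V_{\lambda'\mu\nu}/\mathsf V_{\lambda'\emptyset\emptyset}=v_{\mu\nu}(\lambda)$, where

$$v_{\mu\nu}=p^{-\frac12(\|\mu\|^2+\|\nu'\|^2)}\sum_\sigma(-1)^{|\mu|-|\sigma|}s_{\mu/\sigma'}(\mathbf P^+)\,s_{\nu/\sigma}(\mathbf P^-).\tag{2}$$

Hence

$$S_{\mu\nu}=\langle v_{\mu\nu}\rangle/(q)_\infty,\qquad N^\kappa_{\mu\nu}=Z_\kappa\langle v_{\mu\nu}\rangle_\kappa .$$

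Since (2) is an explicit polynomial in the $P_k$, it suffices to evaluate both brackets on monomials. This also evaluates traces containing any product of ratios $\mathsf V_{\lambda\mu\nu}/\mathsf V_{\lambda\emptyset\emptyset}$.

### 1.3. Results

Define $c_d(r)$, for $d,r\in\mathbb Z$, by

$$\vartheta_\kappa(a)=\vartheta(a)\prod_{\square\in\kappa}\frac{\vartheta(ap^{c(\square)+1})\vartheta(ap^{c(\square)-1})}{\vartheta(ap^{c(\square)})^2},\qquad \sum_rc_d(r)a^r=\prod_{j=1}^{|d|}\vartheta_\kappa\big(ap^{j-\frac{|d|+1}2}\big)^{\operatorname{sgn}d},$$

expanded in $q^{1/2}$. For $n\in\mathbb Z^m$ put

$$R(n)=\operatorname*{Res}_{\zeta=1}\ \frac{d\zeta}{\zeta}\prod_{i=1}^m\frac{q^{n_i}}{\zeta-q^{n_i}}\in\mathbb Z[[q]].$$

This vanishes unless some $n_i$ is $0$. If exactly one is, it equals $\prod_{n_j\ne0}q^{n_j}/(1-q^{n_j})$. With $n_{m+1}=n_1$, define

$$L(d_1,\dots,d_m)=\sum_{n\in\mathbb Z^m}R(n)\prod_{i=1}^mp^{d_i(n_i+n_{i+1})/2}\,c_{d_i}(n_{i+1}-n_i)\times\begin{cases}1,&\sum d_i\ne0,\\ n_1,&\sum d_i=0.\end{cases}\tag{3}$$

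The sum converges $q$-adically because $c_d(r)=O(q^{|r|/2})$. For $\kappa=\emptyset$ and positive $d_i$ it is a multiple Appell–Lerch sum; see (15).

For $B\subset[\ell]=\{1,\dots,\ell\}$ write $k_B=\sum_{i\in B}k_i$. Throughout, $\pi$ runs over set partitions of $[\ell]$, and $(B_1,\dots,B_m)$ runs over ordered partitions of $B$ into nonempty sets.

**Theorem A.** For every partition $\kappa$ and all nonzero integers $k_1,\dots,k_\ell$,

$$\langle P_{k_1}\cdots P_{k_\ell}\rangle_\kappa=\sum_\pi\Big\langle\prod_{B\in\pi,\ k_B\ne0}P_{k_B}\Big\rangle\prod_{B\in\pi}\Big(\sum_{m\geq1}\frac1m\sum_{(B_1,\dots,B_m)}L(k_{B_1},\dots,k_{B_m})\Big).\tag{4}$$

The smooth brackets and the normalization are

$$\langle P_{k_1}\cdots P_{k_\ell}\rangle=\frac{\Theta(w)}{\Theta(wp^{k_{[\ell]}})}\sum_\pi\prod_{B\in\pi}D_w^{|B|-1}\frac{\Theta(wp^{k_B})}{\Theta(w)\Theta(p^{k_B})},\tag{5}$$

$$Z_\kappa=\frac{\mathsf V_{\emptyset\emptyset\kappa}}{(q)_\infty}\exp\Big(-\sum_{n\ge1}\frac{q^nP_\kappa(p^n)P_\kappa(p^{-n})}{n(1-q^n)}\Big).\tag{6}$$

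In (5), $w$ is a free parameter, and a factor with $k_B=0$ is read as $D_w^{|B|}\log\Theta(w)$.

The new formula is (4). Formulas (5) and (6) are known in substance, and we prove them for completeness. The four identities of [BKY] are the cases $Z_\emptyset$, $\langle P_1\rangle$, $\langle P_1P_{-1}\rangle$ and $\langle P_1\rangle_\emptyset$. Here are some new cases.

**Corollary B.** Let $\kappa=\emptyset$ and $\psi(q)=\sum_{j\ge0}(-1)^jq^{j(j+1)/2}$. For every $k\ge1$,

$$\sum_{b=0}^{k-1}(-1)^{k+b}p^{\frac{(k-b)^2+b}2}\,\frac{N^\emptyset_{(k-b,1^b)\emptyset}}{Z_\emptyset}=\frac1{(q)_\infty^k\Theta(p^k)}\sum_{\substack{r\in\mathbb Z^k\\ r_1+\dots+r_k=0}}q^{\frac12\sum r_j^2}p^{\sum jr_j}.$$

Moreover,

$$\frac{p^2N^\emptyset_{(2)\emptyset}}{Z_\emptyset}=\frac1{(q)_\infty^2\Theta(p^2)}\Big(D_p\log\Theta(p)+\frac12+\sum_{n\ne0}\frac{q^{n^2}p^n}{1-q^n}\Big),$$

$$\frac{N^\emptyset_{\emptyset\square}}{Z_\emptyset}=\frac{\psi(q)}{1-p}\prod_{d\ge1}\frac1{(1-pq^d)(1-q^d/p)},$$

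$$\frac{pN^\emptyset_{\square\square}}{Z_\emptyset}=1+\sum_{j\ge0}\frac{(-1)^jq^{j(j+1)/2}}{(q)_\infty^3}\Big(\frac p{(1-p)^2}+\sum_{d\ge1}\sum_{k\mid d}k(p^k+p^{-k})q^d-\sum_{n=1}^jn\frac{1+q^n}{1-q^n}\Big).$$

The last formula is the nodal counterpart of the identity for $S_{\square\square}$ in [BKY].

**Theorem C.** Let $k_1,\dots,k_\ell>0$ have sum $n$. Then $q^{-n/24}\langle P_{k_1}\cdots P_{k_\ell}\rangle_\emptyset$ has an explicit non-holomorphic completion. It is a component of a vector-valued Jacobi form for $\mathrm{SL}_2(\mathbb Z)$ of weight $\ell/2$ and index

$$\iota=\sum_i\frac{k_i^3-k_i}{24}-\frac{n^2}2 .$$

Its antiholomorphic derivative is expressed by the completions in which two of the $k_i$ are merged. In this sense it is a mock Jacobi form of depth at most $\ell-1$.

The precise statement is Theorem 5.1.

For the last theorem we use a deliberately broad definition. *Jacobi forms* are weakly holomorphic, of any weight in $\frac12\mathbb Z$ and any rational index, for any finite-index subgroup of the Jacobi group, with a multiplier of finite order. A series $F$ is *quasi-Jacobi* if $\varphi_2F=\varphi_1$, where $\varphi_2\neq0$ is a Jacobi form and $\varphi_1$ is a polynomial in $D_p\log\Theta(p)$, the Eisenstein series $E_2$, and Jacobi forms.

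**Theorem D.** There are $a,b\in\mathbb Q$ such that $q^ap^bN^\emptyset_{\mu\nu}/Z_\emptyset$ is quasi-Jacobi if and only if $(\mu,\nu)=(\emptyset,\emptyset)$ or $(\square,\emptyset)$. For $\ell\ge2$ and positive $k_i$, no series $q^ap^b\langle P_{k_1}\cdots P_{k_\ell}\rangle_\emptyset$ is quasi-Jacobi.

## 2. The smooth bracket

We prove (5) by summing over charges, as in [BO, Bo]. We use the one-point formula $\langle P(x)\rangle=1/\Theta(x)$ of [BO].

Let $x_1,\dots,x_\ell$ be independent variables, and let $\epsilon_1,\dots,\epsilon_\ell$ be commuting variables with $\epsilon_i^2=0$. Write $x_B$ and $\epsilon_B$ for products over $B$, and put $f(j)=\sum_i\epsilon_ix_i^j$.

Pairs $(c,\lambda)$ with $c\in\mathbb Z+\frac12$ correspond bijectively to the subsets $\{\lambda_i-i+\frac12+c\}\subset\mathbb Z$ that differ from $\mathbb Z_{\le0}$ in finitely many places. Therefore

$$\sum_{c,\lambda}(-w)^{c-\frac12}q^{|\lambda|+\frac{c^2}2-\frac18}e^{\sum_i\epsilon_ix_i^cP_\lambda(x_i)}=e^{\sum_i\epsilon_ix_i^{1/2}/\varsigma(x_i)}\prod_{j>0}(1-wq^je^{f(j)})\prod_{j\le0}(1-w^{-1}q^{-j}e^{-f(j)}).$$

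Divide by the value at $\epsilon=0$. By the triple product identity, the coefficient of $\epsilon_B$ on the left becomes

$$\frac{\Theta(wx_B)}{\Theta(w)}\Big\langle\prod_{i\in B}P(x_i)\Big\rangle .$$

On the right, the $j$-th factor is a function of $we^{f(j)}$, and $[\epsilon_B]e^{f(j)D_w}=x_B^jD_w^{|B|}$. So the coefficient of $\epsilon_B$ in the logarithm is $D_w^{|B|-1}F(w,x_B)$ for a single series $F$. The case $|B|=1$ gives $F(w,x)=\Theta(wx)/(\Theta(w)\Theta(x))$.

Exponentiate and let $x_i\to p^{k_i}$. As $x\to1$ we have $F=1/\log x+D_w\log\Theta(w)+O(\log x)$. A block with $k_B=0$ has $|B|\ge2$, so $D_w^{|B|-1}$ removes the pole. This proves (5).

## 3. A formula for every periodic Schur measure

Let $X,Y$ be specializations with power sums $X_n,Y_n$ in a field $\Bbbk$ of characteristic zero. Let $\langle\cdot\rangle_{X,Y}$ be the normalized average for the weights

$$W(\lambda)=q^{|\lambda|}\sum_\sigma s_{\lambda/\sigma}(X)s_{\lambda/\sigma}(Y).$$

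Define

$$\phi(a;x)=\exp\sum_{n\ge1}\frac{q^{n/2}\varsigma(x^n)}{n(1-q^n)}(Y_na^n+X_na^{-n})=\sum_rc(r;x)a^r .$$

Let $T(x)$ be the $\mathbb Z\times\mathbb Z$ matrix with entries $T(x)_{nn'}=x^{(n+n')/2}c(n'-n;x)$.

**Theorem 3.1.** For independent variables $x_1,\dots,x_\ell$,

$$\Big\langle\prod_iP(x_i)\Big\rangle_{X,Y}=\sum_\pi\Big\langle\prod_{B\in\pi}A_B\,P(x_B)\Big\rangle,$$

where

$$A_B=\sum_{m\ge1}\frac1m\sum_{n\in\mathbb Z^m}R(n)\,\mathcal W_B(n),\qquad \mathcal W_B(n)=\sum_{(B_1,\dots,B_m)}\prod_{i=1}^mT(x_{B_i})_{n_in_{i+1}}.$$

The proof removes the vertex operators by a conjugation and then diagonalizes the resulting insertion. A residue, modelled on the trace formulas of perturbation theory [Ka, Ch. II], computes the eigenvalue.

*Proof.* We recall standard facts on the charge zero Fock space; see [OP, §2] and [BKY, §5]. It has a basis indexed by partitions and an energy operator $H$. There are operators $\alpha_n$ and $\mathcal E_r(x)$ that lower the energy by $n$ and $r$. The operator $\mathcal E_0(x)$ is diagonal with eigenvalues $P_\lambda(x)$, and

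$$[\alpha_m,\alpha_n]=m\delta_{m,-n},\quad[\alpha_n,\mathcal E_r(x)]=\varsigma(x^n)\mathcal E_{n+r}(x),\quad[\mathcal E_r(x),\mathcal E_s(y)]=\varsigma(y^rx^{-s})\mathcal E_{r+s}(xy).\tag{7}$$

The matrix entries of $\Gamma_\pm(X)=\exp\sum_{n\geq1} X_n\alpha_{\pm n}/n$ are the skew Schur functions of $X$.

Put $\mathbb K=\Bbbk(x_1^{1/2},\dots,x_\ell^{1/2})$. All operators below have entries in $\mathbb K[\epsilon][[q^{1/2}]]$. Modulo any power of $q$, they change the energy by a bounded amount and $q^H$ has finite rank. Hence traces containing $q^H$ converge and are cyclic.

**Step 1: removing the vertex operators.** This is a closed form of the cyclic commutation used in [BKY]. Put

$$\tilde X_n=\frac{q^{n/2}X_n}{1-q^n},\qquad \tilde Y_n=\frac{q^{n/2}Y_n}{1-q^n},\qquad G=\Gamma_-(\tilde X)\Gamma_+(\tilde Y)^{-1}.$$

Commuting the factors gives

$$\Gamma_-(q^{1/2}X)\,q^H\,\Gamma_+(q^{1/2}Y)=\exp\Big(\sum_n\frac{q^nX_nY_n}{n(1-q^n)}\Big)\,Gq^HG^{-1}.$$

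The diagonal entries on the left are the $W(\lambda)$. In particular,

$$(q)_\infty\sum_\lambda W(\lambda)=\exp\sum_n\frac{q^nX_nY_n}{n(1-q^n)}.\tag{8}$$

By (7), $G^{-1}\mathcal E_0(x)G=\sum_rc(r;x)\mathcal E_r(x)$. Calling this operator $\widehat T(x)$, we obtain

$$\Big\langle\prod_iP(x_i)\Big\rangle_{X,Y}=(q)_\infty\operatorname{tr}\Big(q^H\prod_i\widehat T(x_i)\Big).\tag{9}$$

**Step 2: diagonalization.** Let $e_r(x)$ be the $\mathbb Z\times\mathbb Z$ matrix with entries $\delta_{n'-n,r}\,x^{(n+n')/2}$. Then

$$e_r(x)e_s(y)=y^{r/2}x^{-s/2}e_{r+s}(xy),\qquad T(x)=\sum_rc(r;x)e_r(x).$$

Since $\phi(ay^{1/2};x)\phi(ax^{-1/2};y)=\phi(a;xy)$, we have $T(x)T(y)=T(xy)$.

Let $\mathfrak g$ consist of the sums

$$\xi=\sum_{B\ne\emptyset}\sum_r\xi_{B,r}\,\epsilon_Be_r(x_B),$$

where $\xi_{B,r}\in\mathbb K[[q^{1/2}]]$ tends to $0$ as $|r|\to\infty$. This is a nilpotent associative algebra. By (7), replacing $e_r$ by $\mathcal E_r$ is a Lie algebra homomorphism $\xi\mapsto\hat\xi$. By the Baker–Campbell–Hausdorff formula, $\varrho(e^\xi)=e^{\hat\xi}$ is a representation of the group $1+\mathfrak g$.

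The right side of (9) is the coefficient of $\epsilon_{[\ell]}$ in $(q)_\infty\operatorname{tr}(q^H\varrho(g_0))$, where

$$g_0=\exp\sum_i\epsilon_iT(x_i)=1+\sum_{B\neq\emptyset}\epsilon_BT(x_B).$$

Suppose $\xi,\xi'\in\mathfrak g$ have zero diagonal and satisfy $\xi'_{B,r}=q^r\xi_{B,r}$. Call $g\mapsto e^{-\xi'}ge^\xi$ a *move*. Since $\hat\xi q^H=q^H\hat\xi'$, a move preserves $\operatorname{tr}(q^H\varrho(g))$.

If the terms of $g$ with $|B|<b$ are diagonal, take

$$\xi=-\sum_{|B|=b}\sum_{r\ne0}\frac{g_{B,r}}{1-q^r}\,\epsilon_Be_r(x_B).$$

Both $\xi$ and $\xi'$ lie in $\mathfrak g$, because $1/(1-q^r)$ and $q^r/(1-q^r)$ are power series for every $r\ne0$. After this move the terms with $|B|\le b$ are diagonal.

After $\ell$ moves, $g_0$ becomes a diagonal matrix $d=\exp\sum_Ba_B\epsilon_Be_0(x_B)$. Since $\varrho(d)$ has eigenvalues $\exp\sum_Ba_B\epsilon_BP_\lambda(x_B)$, the theorem holds with $a_B$ in place of $A_B$.

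**Step 3: an invariant of moves.** Let $\mathcal M$ be the algebra of matrices over $\mathbb K[\epsilon][[q^{1/2},\zeta-1]]$ that are banded modulo each power of $q$. Let $\mathcal I$ consist of the matrices $(\zeta-1)^{-b}M$, where $b\geq0$ and $M\in\mathcal M$ has finitely many nonzero entries modulo each power of $q$. Then $\mathcal I$ is an ideal of the algebra $\mathcal M+\mathcal I$. On this algebra put

$$\operatorname{rtr}M=\sum_n\operatorname*{Res}_{\zeta=1}M_{nn}\frac{d\zeta}\zeta .$$

This functional vanishes on $\mathcal M$ and on commutators with elements of $\mathcal I$. It therefore vanishes on all commutators. So $\operatorname{rtr}\log$ is additive on products of matrices congruent to $1$ modulo the $\epsilon_i$.

Let $\mathsf n=\operatorname{diag}\big(q^n/(\zeta-q^n)\big)$. Only its entry $n=0$ has a pole at $\zeta=1$, so $\mathsf n\in\mathcal M+\mathcal I$. Define

$$\Lambda(g)=-\operatorname{rtr}\log(1+\mathsf n-\mathsf ng)=\sum_{m\ge1}\frac1m\operatorname{rtr}\big(\mathsf n(g-1)\big)^m.$$

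Given a move $g_1=e^{-\xi'}ge^\xi$, put $\omega=(1+\mathsf n)\xi-\mathsf n\xi'$. Its entries are $\xi_{nn'}(\zeta-q^{n'})/(\zeta-q^n)$. Hence $\omega(1+\mathsf n)=(1+\mathsf n)\xi$ and $\omega\mathsf n=\mathsf n\xi'$, and so

$$1+\mathsf n-\mathsf ng=e^\omega\,(1+\mathsf n-\mathsf ng_1)\,e^{-\xi}.$$

Both $\omega$ and $\xi$ have zero diagonal, so $\Lambda(g)=\Lambda(g_1)$.

By definition, $\Lambda(g_0)=\sum_BA_B\epsilon_B$. For the diagonal matrix $d$ only $n=0$ contributes, and

$$\Lambda(d)=\sum_m\frac{(-1)^{m-1}}m(d_{00}-1)^m=\sum_Ba_B\epsilon_B .$$

Thus $a_B=A_B$. ∎

We record the first two coefficients. Using $R(0)=1$, $R(0,0)=-1$, $R(0,n)=q^n/(1-q^n)$ and $T(x_1x_2)=T(x_1)T(x_2)$, we find

$$A_{\{1\}}=c(0;x_1),\qquad A_{\{1,2\}}=\sum_{n\ne0}c(n;x_1)\,c(-n;x_2)\,\frac{\varsigma((x_1x_2)^n)}{1-q^n}.\tag{10}$$

## 4. Proofs of Theorem A and Corollary B

By (1), the weight of $f(\lambda)$ in $Z_\kappa\langle f\rangle_\kappa$ is $\mathsf V_{\emptyset\emptyset\kappa}W(\lambda)$, with

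$$X_n=P_\kappa(p^{-n}),\qquad Y_n=-P_\kappa(p^n).$$

So (8) gives (6). Next,

$$\log\vartheta(a)=-\sum_n\frac{q^{n/2}(a^n+a^{-n})}{n(1-q^n)},\qquad \varsigma(p^n)Y_n=-1-(p^n-2+p^{-n})\sum_{\square\in\kappa}p^{nc(\square)}.$$

The second formula also holds for $X_n$, with the contents negated. Hence $\phi(a;p)=\vartheta_\kappa(a)$. Expanding $\varsigma(p^{dn})/\varsigma(p^n)$ as a geometric sum gives $c(r;p^d)=c_d(r)$.

We now let $x_i\to p^{k_i}$ in Theorem 3.1, coefficientwise in $q$. A block with $k_B\ne0$ directly gives its factor in (4).

Suppose $k_B=0$, so that $|B|\ge2$. Let $\mathbf 1=(1,\dots,1)$. Then

$$\mathcal W_B(n+j\mathbf 1)=x_B^j\,\mathcal W_B(n),\qquad \sum_{j\in\mathbb Z}R(n+j\mathbf 1)=(-1)^{m-1}.$$

The second identity is the residue theorem. Indeed, $R(n+j\mathbf 1)$ is the residue at $\zeta=q^{-j}$ of the form defining $R(n)$, and that form has residue $(-1)^m$ at $0$ and is regular at $\infty$. It follows that

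$$\sum_m\frac1m\sum_nR(n)\,x_B^{-n_1}\mathcal W_B(n)=\sum_m\frac{(-1)^{m-1}}m\sum_{n:\,n_1=0}\mathcal W_B(n)=[\epsilon_B](\log g_0)_{00}=0.$$

We may therefore insert the factor $1-x_B^{-n_1}$ in the sum defining $A_B$. For every $\lambda$, we have $(1-x^{-n_1})P_\lambda(x)\to n_1$ as $x\to1$. This gives the second case of (3) and proves (4). ∎

*Proof of Corollary B.* By (2) and the expansion of a power sum in hook Schur functions, the left side of the first identity is $\langle P_k\rangle_\emptyset=c_k(0)/\Theta(p^k)$. Inserting the series for $\vartheta$ gives the right side.

For the other identities, (2) gives

$$p^2v_{(2)\emptyset}=\tfrac12(P_1^2+P_2),\qquad v_{\emptyset\square}=p^{-1/2}P_{-1},\qquad pv_{\square\square}=1-P_1P_{-1}.$$

We have $c_1(n)=(-1)^nq^{n^2/2}/(q)_\infty$. The classical partial fraction expansion

$$\frac{(q)_\infty^2}{\vartheta(a)}=\sum_{m\in\mathbb Z}\frac{(-1)^mq^{m(m+1)/2}}{1-aq^{m+1/2}}$$

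gives $c_{-1}(0)=\psi/(q)_\infty^2$ and

$$c_1(n)c_{-1}(-n)=(q)_\infty^{-3}\sum_{j\ge|n|}(-1)^jq^{j(j+1)/2}.$$

Now $\langle P_{-1}\rangle_\emptyset=-c_{-1}(0)/\Theta(p)$, and by (10),

$$\langle P_1^2\rangle_\emptyset=\frac1{(q)_\infty^2}\Big(\langle P_1^2\rangle+\frac1{\Theta(p^2)}\sum_{n\ne0}q^{n^2}p^n\frac{1+q^n}{1-q^n}\Big),$$

$$\langle P_1P_{-1}\rangle_\emptyset=\frac{\psi}{(q)_\infty^3}\langle P_1P_{-1}\rangle+\sum_{n\ne0}\frac{n\,c_1(n)c_{-1}(-n)}{1-q^n}.$$

It remains to substitute the smooth values from [BKY, §4]:

$$\langle P_1^2\rangle=\frac{2D_p\log\Theta(p)}{\Theta(p^2)},\qquad -\langle P_1P_{-1}\rangle=\frac p{(1-p)^2}+\sum_d\sum_{k\mid d}k(p^k+p^{-k})q^d.\qquad∎$$

## 5. Modular completion

Write $e(u)=e^{2\pi iu}$, $p=e(z)$, $q=e(\tau)$ and $y=\operatorname{Im}\tau$. Put $\theta(u)=\Theta(e(u))$, with $e(u)^{1/2}=e(u/2)$, and $\eta=q^{1/24}(q)_\infty$. Let

$$\theta_{k,r}(u)=\sum_{m\equiv r\ (k)}q^{m^2/2k}e(mu).$$

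Fix $\mathbf k\in\mathbb Z_{>0}^\ell$ with sum $n$. Put $u_i^\pm=u_i\pm k_iz/2$ and $v_i=\operatorname{Im}u_i$, and define

$$\Psi=\prod_i\frac1{\theta(k_iz)}\prod_{i<j}\frac{\theta(u_i^+-u_j^+)\,\theta(u_i^--u_j^-)}{\theta(u_i^+-u_j^-)\,\theta(u_i^--u_j^+)},\qquad \Phi_{\mathbf k}=\Psi\prod_i\prod_{j=1}^{k_i}\frac{\theta_{1,0}\big(u_i+(j-\frac{k_i+1}2)z\big)}\eta,$$

$$K_{k,r}(u)=\sqrt{2k/y}\ q^{-r^2/2k}\,e(-ru)\,e^{-2\pi k(\operatorname{Im}u+ry/k)^2/y}.$$

Let $U$ be the set of $(z,\tau)$ with $dz\notin\mathbb Z+\tau\mathbb Z$ for $1\le d\le n$. For $\mathbf r\in\mathbb Z^\ell$, define on $U$

$$\widehat N_{\mathbf k,\mathbf r}(z,\tau)=\int_{(\mathbb C/\mathbb Z)^\ell}\Phi_{\mathbf k}\prod_iK_{k_i,r_i}(u_i)\,d^2u_i ,$$

where $d^2u$ is Lebesgue measure. The principle that Fourier coefficients of meromorphic Jacobi forms have error-function completions is due to Zwegers [Zw]. See also [DMZ], and [GMN, CM] for higher depth.

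**Theorem 5.1.** The integral converges absolutely, is smooth on $U$, and depends on $r_i$ only modulo $k_i$.

**(a) Holomorphic part.** The function $\widehat N_{\mathbf k,\mathbf 0}$ is the average of the step function

$$f(v)=\int_{[0,1]^\ell+iv}\Phi_{\mathbf k}\,du$$

for the centred Gaussian with variances $y/(4\pi k_i)$. The values of $f$ are locally holomorphic in $(z,\tau)$. If $z$ is real and irrational, then

$$f(v)=q^{-n/24}\langle P_{k_1}\cdots P_{k_\ell}\rangle_\emptyset\qquad\text{whenever }0<|v_i-v_j|<y\text{ for all }i\ne j.$$

Thus $\widehat N_{\mathbf k,\mathbf 0}$ is this series plus a sum of holomorphic functions times Gaussian tail integrals.

**(b) Transformation laws.** With $\iota$ as in Theorem C, $\widehat N_{\mathbf k,\mathbf r}$ has period $2$ in $z$, and

$$\widehat N_{\mathbf k,\mathbf r}(z+2\tau,\tau)=e(-4\iota(\tau+z))\,\widehat N_{\mathbf k,\mathbf r}(z,\tau),$$

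$$\widehat N_{\mathbf k,\mathbf r}(z,\tau+1)=e\Big(-\frac n{24}+\sum_i\frac{r_i(k_i-r_i)}{2k_i}\Big)\widehat N_{\mathbf k,\mathbf r}(z,\tau),$$

$$\widehat N_{\mathbf k,\mathbf r}\Big(\frac z\tau,-\frac1\tau\Big)=\frac{\tau^\ell(-i\tau)^{-\ell/2}\,e(\iota z^2/\tau)}{\sqrt{k_1\cdots k_\ell}}\sum_{\mathbf s\bmod\mathbf k}e\Big(\sum_i\frac{r_is_i}{k_i}\Big)\widehat N_{\mathbf k,\mathbf s}(z,\tau).$$

**(c) Anomaly equation.** With $\bar\partial$ acting on $(z,\tau)$,

$$\bar\partial\widehat N_{\mathbf k,\mathbf r}=\sum_{i\ne j}\ \sum_{m\equiv r_i\,(k_i)}q^{-\Delta^2/2M}\,p^{-\Delta/2}\,e^{-\pi\beta^2}\,\bar\partial\beta\ \widehat N_{\mathbf k',\mathbf r'} .$$

Here

$$M=k_ik_j(k_i+k_j),\qquad \Delta=k_jm-k_ir_j,\qquad \beta=\sqrt{\frac2{My}}\Big(\Delta y+\frac M2\operatorname{Im}z\Big),$$

and $(\mathbf k',\mathbf r')$ is obtained by replacing the two pairs $(k_i,r_i)$, $(k_j,r_j)$ by $(k_i+k_j,\,m+r_j)$.

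*Proof.* **Convergence.** Frobenius' elliptic Cauchy determinant states that, for generic $w$,

$$\Psi=\frac{\theta(w)}{\theta(w+nz)}\det\Big(\frac{\theta(w+u_i^+-u_j^-)}{\theta(w)\,\theta(u_i^+-u_j^-)}\Big)_{i,j}.$$

Around any cycle of a permutation, the arguments $u_i^+-u_j^-$ add up to $dz$ with $1\le d\le n$. On $U$ they cannot all lie in the lattice. So, locally, each term of the determinant is a holomorphic function divided by a product of affine forms whose linear parts in $u$ are independent. Taking these forms as coordinates shows that $\Phi_{\mathbf k}$ is locally integrable, and that its integrals against smooth cutoffs are smooth in $(z,\tau)$.

Under $u_i\mapsto u_i+\tau$, the function $\Phi_{\mathbf k}$ is multiplied by $e(-k_i\tau/2-k_iu_i)$. Also

$$K_{k,r}(u+\tau)\,e(-k\tau/2-ku)=K_{k,r+k}(u).\tag{11}$$

So $|\Phi_{\mathbf k}|e^{-\pi\sum k_iv_i^2/y}$ is doubly periodic, and the absolute value of the integrand is this periodic function times a Gaussian. This gives absolute convergence. Folding the integral by (11) gives

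$$\widehat N_{\mathbf k,\mathbf r}=\int_{(\mathbb C/(\mathbb Z+\tau\mathbb Z))^\ell}\Phi_{\mathbf k}\prod_i\overline{\theta_{k_i,r_i}(u_i)}\ e^{-2\pi k_iv_i^2/y}\sqrt{2k_i/y}\ d^2u_i .\tag{12}$$

This proves smoothness and periodicity in $\mathbf r$.

**(a)** The first two assertions follow from Fubini's and Cauchy's theorems. For the third we use a constant-term formula of the type found in [Ko, Ya]. The boson–fermion correspondence gives

$$\sum_ra^{-r}\mathcal E_r(x)=\frac1{\varsigma(x)}\exp\Big(\sum_{m\ge1}\frac{\varsigma(x^m)a^m}m\alpha_{-m}\Big)\exp\Big(\sum_{m\ge1}\frac{\varsigma(x^m)a^{-m}}m\alpha_m\Big).$$

Take the product of these operators at $(a_i,x_i)=(e(u_i),p^{k_i})$. Normal ordering and (8) show that its trace against $(q)_\infty q^H$ is

$$\prod_i\frac1{\varsigma(x_i)}\ \exp\sum_{i,j}\sum_{m\ge1}\frac{\varsigma(x_i^m)\varsigma(x_j^m)}m\Big(\frac{a_j}{a_i}\Big)^m\Big(\mathbf 1_{i<j}+\frac{q^m}{1-q^m}\Big).$$

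For $|p|=1$ and $|qa_1|<|a_\ell|<\dots<|a_1|$, this converges to $\Psi$.

By (9), $\langle\prod_iP_{k_i}\rangle_\emptyset$ is the constant term of $\Psi\prod_i\phi(a_i;p^{k_i})$. For fixed radii this constant term is holomorphic in $q^{1/2}$ for $|q|<|a_\ell/a_1|$, so the formal identity holds analytically.

Now replace every $a_i$ by $-a_i$ and use $\theta_{1,0}(u)/\eta=q^{-1/24}\vartheta(-e(u))$. This proves the claim when $v_1<\dots<v_\ell<v_1+y$. The other orderings follow because $\Phi_{\mathbf k}$ is symmetric in the pairs $(k_i,u_i)$.

**(b)** The function $\theta$ has weight $-1$ and index $\frac12$, and $\theta_{1,0}/\eta$ has weight $0$ and index $\frac12$. Using $\sum_{j=1}^k(j-\frac{k+1}2)^2=(k^3-k)/12$, we get

$$\Phi_{\mathbf k}\Big(\frac u\tau;\frac z\tau,-\frac1\tau\Big)=\tau^\ell\,e\Big(\frac{\frac12\sum k_iu_i^2+\iota z^2}\tau\Big)\Phi_{\mathbf k}(u;z,\tau),$$

$$\Phi_{\mathbf k}(u;z,\tau+1)=e(-n/24)\,\Phi_{\mathbf k}(u+\tfrac12\mathbf 1;z,\tau).$$

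The laws for $z\mapsto z+2$ and $z\mapsto z+2\tau$ hold for $\Phi_{\mathbf k}$ itself. Substitute these in (12), together with

$$\theta_{k,r}\Big(\frac u\tau,-\frac1\tau\Big)=\sqrt{\frac{-i\tau}k}\ e\Big(\frac{ku^2}{2\tau}\Big)\sum_{s\bmod k}e\Big(-\frac{rs}k\Big)\theta_{k,s}(u,\tau),$$

$$\theta_{k,r}(u,\tau+1)=e\Big(\frac{r(r-k)}{2k}\Big)\theta_{k,r}(u+\tfrac12,\tau).$$

Under $(u,\tau)\mapsto(u/\tau,-1/\tau)$, the measure $d^2u/\sqrt y$ is divided by $|\tau|$, and $e^{-2\pi kv^2/y}$ is divided by $|e(ku^2/2\tau)|^2$. The stated laws follow.

**(c)** On $(\mathbb C/\mathbb Z)^\ell$, the poles of $\Phi_{\mathbf k}$ lie on the divisors

$$t:=u_i^--u_j^+-h\tau=0,\qquad i\ne j,\ h\in\mathbb Z .$$

By the local description above, we have an identity of distributions in $(u,z,\tau)$:

$$\bar\partial\Phi_{\mathbf k}=\pi\sum_t(t\Phi_{\mathbf k})|_{t=0}\ \delta(t)\ d\bar t .$$

Direct differentiation gives $\partial_{\bar\tau}K_{k_i,r_i}=\partial_{\bar u_i}(b_iK_{k_i,r_i})$, where $b_i=\frac12(r_i/k_i-v_i/y)$. We may integrate by parts because of the Gaussian decay. Hence $\partial_{\bar z}\widehat N$ and $\partial_{\bar\tau}\widehat N$ are obtained by applying the vector fields

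$$\partial_{\bar z}\qquad\text{and}\qquad\partial_{\bar\tau}-\sum_ib_i\partial_{\bar u_i}$$

to $\Phi_{\mathbf k}$ inside the integral.

Fix a divisor, and put $k=k_i+k_j$ and $m=r_i+hk_i$. On the divisor, $d\bar t$ takes the values

$$-\frac k2\qquad\text{and}\qquad-\frac\Delta{2k_ik_j}+\frac{k\operatorname{Im}z}{4y}$$

on these two vector fields. With $C=\sqrt{2k_ik_j/(ky)}$, these values are $2iC^{-1}\partial_{\bar z}\beta$ and $2iC^{-1}\partial_{\bar\tau}\beta$.

By (11), translating $u_i$ replaces $h$ by $0$ and $r_i$ by $m$. Parametrize the translated divisor by $u_i=u+k_jz/2$ and $u_j=u-k_iz/2$. The theta quotients telescope and $\theta'(0)=2\pi i$, so

$$(t\Phi_{\mathbf k})|_{t=0}=\frac1{2\pi i}\Phi_{\mathbf k'}.$$

Completing the square gives

$$K_{k_i,m}(u_i)\,K_{k_j,r_j}(u_j)=C\,q^{-\Delta^2/2M}p^{-\Delta/2}e^{-\pi\beta^2}K_{k,m+r_j}(u).$$

The constants multiply to $\pi\cdot2iC^{-1}\cdot(2\pi i)^{-1}\cdot C=1$, which proves (c). ∎

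## 6. Proof of Theorem D

The two exceptional series are $1$ and $-p^{-1/2}q^{1/24}/(\eta\,\Theta(p))$, which have the required form. We exclude all the others.

### 6.1. The case $\nu\neq\emptyset$

Put $p=e^u$. For every $\lambda$, the function $uP_k$ is a power series in $u$ with constant term $1/k$. The $q$-coefficients of the sums $L$ are Laurent polynomials in $p^{1/2}$.

The only monomial of $v_{\mu\nu}$ with $|\mu|+|\nu|$ factors is $P_1^{|\mu|}P_{-1}^{|\nu|}$, and its coefficient is nonzero. So, by (4), $u^{|\mu|+|\nu|}\langle v_{\mu\nu}\rangle_\emptyset$ is a power series in $u$ and $q$. Its value at $u=0$ is a nonzero multiple of

$$c_1(0)^{|\mu|}c_{-1}(0)^{|\nu|}=\psi^{|\nu|}/(q)_\infty^{|\mu|+2|\nu|}.$$

Suppose $q^ap^b\langle v_{\mu\nu}\rangle_\emptyset$ is quasi-Jacobi. The Laurent coefficients of $\varphi_1$ and $\varphi_2$ at $u=0$ are finite sums of weakly holomorphic quasimodular forms. Comparing lowest coefficients shows that $q^{a'}\psi^{|\nu|}$ is a quotient of two such sums, for some $a'\in\mathbb Q$.

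Put $q=e^{-t}$ and let $t\to0^+$. Applying $\tau\mapsto-1/\tau$ shows that a nonzero sum of this kind equals $e^{-c/t}(\Pi(\sqrt t)+O(t^\infty))$, where $\Pi$ is a nonzero Laurent polynomial. Since $\psi(e^{-t})\to\frac12$, the asymptotic series of $\psi^{|\nu|}$, and hence that of $\psi$, would converge near $t=0$.

However, the standard Mellin transform expansion [LZ] gives

$$e^{-t/8}\psi(e^{-t})=\sum_{j\ge0}(-1)^je^{-t(2j+1)^2/8}\sim\frac12\sum_{j\ge0}\mathsf E_{2j}\frac{(-t/8)^j}{j!}.$$

The Euler numbers satisfy $|\mathsf E_{2j}|\sim2\,(2j)!\,(2/\pi)^{2j+1}$, so this series diverges. This is a contradiction.

### 6.2. The case $\nu=\emptyset$

Here we compare growth rates. Fix $0<q<1$ and put $p=q^{-s}$. Let $s$ run through a progression $s_0+N\mathbb Z$, with $s_0$ irrational and $N$ even.

Given a quasi-Jacobi form $F=\varphi_1/\varphi_2$, choose $q$ and $s_0$ so that $\varphi_2\neq0$ at $s_0$, and take $N$ sufficiently divisible. Along the progression, a Jacobi form of index $m$ is a constant times $q^{-ms^2}$, and $D_p\log\Theta$ is linear in $s$. Therefore

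$$F=\sum_mq^{-ms^2}\Pi_m(s),\tag{13}$$

a finite sum with polynomials $\Pi_m$. Unless it vanishes identically, there is an $m$ with

$$\log_q|F|=-ms^2+O(\log|s|)\qquad(s\to\pm\infty).\tag{14}$$

The point is that (14) has no linear term.

**Lemma 6.1.** Let $f\ne0$ be a homogeneous symmetric function of degree $n\geq1$. For a composition $\mathbf d=(d_1,\dots,d_m)$ of $n$, let $f_{\mathbf d}$ be the coefficient of $y_1^{d_1}\cdots y_m^{d_m}$ in $f$. Assume all $f_{\mathbf d}\ge0$. Put $e_n=(n^3-n)/24$. As $s\to+\infty$ along the progression,

$$\log_q|\langle f(\mathbf P^+)\rangle_\emptyset|=\Big(\frac{n^2}2-e_n\Big)s^2+E(s),$$

where $E(s)=O(1)$ if $f_{(n)}>0$, and $s/4-O(1)\le E(s)\le O(s)$ if $f_{(n)}=0$.

*Proof.* Put $J=\{0,d_1,\dots,d_1+\dots+d_{m-1}\}$. Since $T(p^d)=T(p)^d$, definition (3) becomes a sum over loops:

$$L(\mathbf d)=\frac1{(q)_\infty^n}\sum_{\gamma:\mathbb Z/n\to\mathbb Z}R(\gamma|_J)\,q^{Q(\gamma)}p^{\sum_j\gamma_j},\qquad Q(\gamma)=\frac12\sum_j(\gamma_{j+1}-\gamma_j)^2.\tag{15}$$

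Only loops with a zero in $J$ contribute. Cauchy's estimate shows that $R$ is bounded, locally uniformly in $q$. So (15) converges for all $p\ne0$ and $|q|<1$, and the brackets in the lemma are meromorphic functions.

Let $\gamma^*_j=j(n-j)/2$. For a loop with $\gamma_0=0$,

$$Q(\gamma)-s\sum_j\gamma_j=Q(\gamma-s\gamma^*)-e_ns^2.\tag{16}$$

As $Q$ is positive definite on such loops, $L(\mathbf d)=O(q^{-e_ns^2})$.

By the exponential formula, (4) implies

$$\Big\langle\exp\sum_{k>0}t_kP_k\Big\rangle_\emptyset=\Big\langle\exp\sum_{k>0}\tilde t_kP_k\Big\rangle,\qquad\tilde t_k=\sum_m\frac1m\sum_{\substack{d_1+\dots+d_m=k\\ d_i>0}}h_{d_1}\cdots h_{d_m}L(\mathbf d),$$

where $\sum_dh_dx^d=\exp\sum_kt_kx^k$. Take $t_k=\frac1k\sum_iy_i^k$ and pair with $f$ in the Hall inner product. This gives

$$\langle f(\mathbf P^+)\rangle_\emptyset=\frac1{\Theta(p^n)}\sum_{\mathbf d}\frac{f_{\mathbf d}}mL(\mathbf d)+\text{(other terms)}.\tag{17}$$

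Each of the other terms is a constant, times a smooth bracket of total degree $n$, times at least two sums $L$ whose degrees add up to $n$.

By (5) and the quasi-periodicity of $\Theta$, such a smooth bracket is $q^{n^2s^2/2}$ times a polynomial in $s$. Likewise, $1/\Theta(p^n)$ is a nonzero constant times $q^{n^2s^2/2}$. Since $e_a+e_b<e_{a+b}$ for $a,b\geq1$, the other terms are $O(q^{(n^2/2-e_n+\delta)s^2})$ for some $\delta>0$.

Call a loop *typical at* $j_0\in J$ if $\gamma_{j_0}=0$ and $|\gamma_{j_0+j}-s\gamma_j^*|\le s/4$ for $0<j<n$. Its other values then lie in $[s/4,n^2s]$, so $j_0$ is unique. By (16), loops that are nowhere typical contribute $O(q^{(-e_n+\delta)s^2})$ to (15), after decreasing $\delta$.

Rotate each typical loop so that $j_0=0$. As $f_{\mathbf d}$ is symmetric, this cancels the factor $1/m$ in (17). The typical loops therefore contribute

$$\frac{q^{-e_ns^2}}{(q)_\infty^n\,\Theta(p^n)}\sum_{\gamma\text{ typical at }0}q^{Q(\gamma-s\gamma^*)}\ \sum_{\mathbf d}f_{\mathbf d}\prod_{j\in J\setminus\{0\}}\frac{q^{\gamma_j}}{1-q^{\gamma_j}}.$$

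All terms of the double sum are nonnegative. For large $s$, the sum of $q^{Q(\gamma-s\gamma^*)}$ over typical loops lies between two positive constants. The inner sum is $f_{(n)}+O(q^{s/4})$, and it is at least a positive constant times $q^{n^3s}$. This contribution dominates the errors, and the lemma follows. ∎

Suppose $q^ap^b\langle s_\mu(\mathbf P^+)\rangle_\emptyset$ is quasi-Jacobi, with $n=|\mu|\ge1$. The monomial coefficients of $s_\mu$ are Kostka numbers, which are nonnegative. The coefficient of $y_1^n$ is nonzero only for $\mu=(n)$. Comparing Lemma 6.1 with (14) gives $E(s)=bs+O(\log s)$. Hence

$$b=0\ \text{ if }\mu=(n),\qquad b>0\ \text{ otherwise.}$$

The substitution $p\mapsto1/p$ negates the power sums $X_j=Y_j=-1/\varsigma(p^j)$. So it sends $W(\lambda)$ to $W(\lambda')$, and it sends $P_k(\lambda)$ to $-P_k(\lambda')$. It therefore sends $\langle s_\mu(\mathbf P^+)\rangle_\emptyset$ to $(-1)^n\langle s_{\mu'}(\mathbf P^+)\rangle_\emptyset$. The same comparison as $s\to-\infty$ now gives

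$$b=0\ \text{ if }\mu'=(n),\qquad b<0\ \text{ otherwise.}$$

Thus $\mu=\mu'=(n)$, so $n=1$. By (2), this completes the proof of the first assertion of Theorem D.

Finally, suppose $q^ap^b\langle P_{k_1}\cdots P_{k_\ell}\rangle_\emptyset$ is quasi-Jacobi, with $\ell\ge2$ and $n=\sum k_i$. Lemma 6.1 forces $b=0$. By (15) and (16), $\langle P_n\rangle_\emptyset$ has the form (13) along the progression. Hence so does $\langle P_{k_1}\cdots P_{k_\ell}-P_n\rangle_\emptyset$.

The corresponding symmetric function is nonzero, has nonnegative monomial coefficients, and has no $y_1^n$ term. Lemma 6.1 then contradicts (14). ∎
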